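# Non-perturbative bounds on the coherence exponent of a driven-dissipative polariton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In trapped polariton condensates, the exponent of the algebraic decay of coherence has been found to scale as the inverse coherent density, with a prefactor far from its equilibrium value. Existing analytic expressions for this prefactor rely on linearised dynamics. Here we derive lower bounds on it for the full nonlinear steady state. The first is independent of the interactions, the gain saturation and the reservoir dynamics, and its constant is attained by linear theory at a particular interaction strength. The second resolves the interactions and shows that the linearised prediction, multiplied by explicit fluctuation factors, remains a lower bound at any noise level. We also bound the fringe visibility in a trap of any shape, and give a fully quantum version in which the photon loss rate replaces the temperature. These results are non-equilibrium counterparts of Hohenberg's inequality.

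## Introduction

In a two-dimensional superfluid at temperature $T$, the first-order coherence decays as $g^{(1)}(r)\propto r^{-\alpha}$. The exponent is $\alpha=1/(n_s\lambda_T^2)$, where $n_s$ is the superfluid density and $\lambda_T$ the thermal wavelength. The fluctuations responsible for this decay are guaranteed by an exact statement, Hohenberg's inequality [1]: whatever the interactions, a condensate forces the occupation of small momenta to be at least of order $T/k^2$. Its proof requires thermal equilibrium.

Exciton-polariton condensates are sustained by pumping and loss, so that proof does not apply. Nevertheless, Comaron *et al.* [2] found in an optically trapped condensate that
$$\alpha=\frac{C}{n_{\rm coh}\lambda_T^2},\qquad C\approx10^2,$$
where $n_{\rm coh}$ is the density below a momentum cut-off and $T$ is a fitted temperature. They left the origin of $C$ open.

Algebraic decay had been predicted by linearised theories [3,4], and Chiocchetta and Carusotto [5] wrote the exponent in terms of an effective temperature. Helluin *et al.* [6] identified this regime with Edwards–Wilkinson phase dynamics and used it to explain the inverse-density scaling of Ref. [2]. Its crossover to the Kardar–Parisi–Zhang (KPZ) regime [7] has now been reported experimentally [8]. These formulas for $\alpha$ assume a uniform condensate with small density fluctuations and no vortices, and they discard the KPZ nonlinearity. To our knowledge, none has been shown to constrain the actual steady state.

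In this work, we derive inequalities for $C$ that need none of these approximations. We imprint a phase pattern slowly on the condensate and ask how well the noise hides it. Local interactions and local gain commute with the imprinting, so only the kinetic term can reveal the pattern. A pattern that stays hidden must already be present among the spontaneous fluctuations.

The underlying tool belongs to the family of Bismut's integration by parts [9] and the fluctuation–response inequality of Dechant and Sasa [10]. Its quantum form follows precision bounds in noisy metrology [11]. Related arguments have recently given Mermin–Wagner constraints for thermal states [12] and for locally decohered product states [13]. What is new here is the resulting set of bounds for pumped steady states.

## Results

We set $\hbar=k_B=1$ and place the field on a finite square lattice of spacing $a$, with $|\psi_x|^2$ particles on site $x$. The dynamics is
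$$d\psi_x=\left[-(\beta+i)(H\psi)_x+F_x\psi_x\right]dt+\sqrt{D_x}\,dW_x .\tag{1}$$
Here $(H\psi)_x=J\sum_{y\sim x}(\psi_x-\psi_y)$ is the kinetic term, $J=1/2ma^2$, and $\beta\ge0$ describes energy relaxation. The $dW_x$ are independent isotropic complex noises with $\langle|dW_x|^2\rangle=dt$, and $D_x\ge D>0$.

The complex rate $F_x$ contains the potential, interactions, gain and loss. Both $F_x$ and $D_x$ may depend on position, on the densities $|\psi_y|^2$ and on reservoir variables. The reservoir may have its own Markov dynamics and independent noise, provided it senses the condensate only through the densities. This class includes the truncated Wigner model of Ref. [2], with a nearest-neighbour Laplacian, as well as non-adiabatic reservoir models [14].

All averages are taken in the steady state. We write $B=\sqrt{1+\beta^2}$. Proofs are given in Methods.

**Exponent and coherent density. –** We begin with a periodic box of $V$ sites, in a state invariant under translations and inversion. Let $N_k$ be the occupation of momentum $k$, $N$ the mean particle number and $\Delta N$ its standard deviation. The dispersion is $\epsilon_k=J\sum_d(1-\cos k\cdot d)\simeq k^2/2m$, where $d$ runs over the nearest-neighbour vectors. The kinetic energy per particle is $\bar\epsilon=\sum_p\epsilon_pN_p/N$.

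Let $n_{\rm coh}(k)$ be the density of particles with momenta below $k$. If $g^{(1)}\propto r^{-\alpha}$ with $0<\alpha<2$, Fourier transformation gives $N_k\propto k^{\alpha-2}$ and $n_{\rm coh}\propto k^\alpha$. Hence $\alpha=d\ln n_{\rm coh}/d\ln k=k^2N_k/2\pi n_{\rm coh}$. We therefore define the mode temperature and the local exponent by
$$T_k=2\epsilon_kN_k,\qquad \alpha(k)=\frac{mT_k}{2\pi n_{\rm coh}(k)}.$$
The local exponent equals $\alpha$ when the decay is algebraic and $ka\ll1$. With $\lambda_T^2=2\pi/mT$,
$$C\equiv\alpha(k)\,n_{\rm coh}(k)\,\lambda_T^2=\frac{T_k}{T}.\tag{2}$$
The appearance of the coherent density is thus kinematic. The dynamics enters through $T_k$, which equals $T$ for equilibrium phonons.

**A bound independent of the interactions. –** We measure the coherent fraction by
$$\phi_k=\max\left\{0,\ \frac{N_0-N_k-\Delta N}{N}\right\}.$$
For every $k$ such that $2k$ is not a reciprocal lattice vector, the steady state of Eq. (1) satisfies
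$$\boxed{\;T_k\ \ge\ \frac{\phi_k^2\,D}{\beta+B\sqrt{1+4\bar\epsilon/\epsilon_k}}\;}\tag{3}$$
No property of $F_x$ appears. The inequality holds with large density fluctuations, with vortices, in the KPZ regime and beyond the onset of modulational instability.

For a well-formed condensate, with $\phi_k\to1$ and $\bar\epsilon\ll\epsilon_k$, it becomes
$$\alpha\ \ge\ \frac{1}{n_{\rm coh}\lambda_{T_*}^2},\qquad T_*=D\left(\sqrt{1+\beta^2}-\beta\right).\tag{4}$$
At given noise and energy relaxation, no choice of nonlinearity or reservoir can make the exponent fall faster than the inverse coherent density in this regime.

**Dependence on the interaction energy. –** A sharper bound holds for the adiabatic model, in which $D_x=D$ and
$$F_x=-ig|\psi_x|^2+\tfrac12\left[G(|\psi_x|^2)-\gamma\right].$$
Here $g\ge0$, $G$ is a decreasing gain and $\gamma$ is the loss rate.

Let $\nu=N/V$ and $\Lambda_x=(2ig-G')|\psi_x|^2$. We define a saturation rate $\Gamma$, an interaction energy $\mu$ and a dressed dispersion $\tilde\epsilon_k$ through exact steady-state averages:
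$$\Gamma+2i\mu=\frac{\langle\Lambda_x|\psi_x|^2\rangle+D}{\nu},\qquad \tilde\epsilon_k=J\sum_d(1-\cos k\cdot d)\,{\rm Re}\,g^{(1)}(d).$$
For weak fluctuations, $\mu$ is the usual blueshift and $\tilde\epsilon_k\to\epsilon_k$. Whenever $\tilde\epsilon_k>0$,
$$\boxed{\;T_k\ \ge\ \phi_k^2\,\kappa_k\,\Theta(\tilde\epsilon_k)\;}\tag{5}$$
where
$$\Theta(\epsilon)=\frac{D\left[(\Gamma+2\beta\epsilon)^2+4(\mu+\epsilon)^2\right]}{2(\Gamma+2\beta\epsilon)\left(2\mu+\beta\Gamma+2B^2\epsilon\right)},\qquad \kappa_k=\frac{2}{1+\sqrt{1+4w_k}}.\tag{6}$$
The number $w_k$ is given explicitly in Eq. (16). It depends on the kinetic energy and on single-site moments, and it vanishes with the fluctuations.

Linearising the same model about its uniform solution, as in Ref. [5], gives
$$T_k^{\rm lin}=\Theta(\epsilon_k)\,\frac{2\mu+\beta\Gamma+2B^2\epsilon_k}{2\mu+\beta\Gamma+B^2\epsilon_k}.\tag{7}$$
In the weak-fluctuation limit, Eq. (5) therefore lies within a factor of two of linear theory at every momentum, and coincides with it at long wavelengths. There,
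$$\Theta(0)=\frac{D\,(1+c^2)}{2(c+\beta)},\qquad c=\frac{2\mu}{\Gamma},$$
which is the effective temperature of Ref. [6]. Equation (5) turns this prediction into a bound on the nonlinear problem.

The minimum of $\Theta(0)$ occurs at $c=B-\beta$ and equals $T_*$. Linear theory thus attains Eq. (4), and its constant cannot be raised without information about the nonlinearity. As a further check, detailed balance corresponds to $\Gamma=2\beta\mu$ and $D=2\beta T$. In that case $\Theta(\epsilon)=T$ for all $\epsilon$, and the equilibrium constant is recovered.

**Coherence in a trap. –** We now drop all spatial symmetry. The sites form any finite connected region, and the potential and pump profile are arbitrary.

Let $\nu_x=\langle|\psi_x|^2\rangle$, and regard the trap as an electrical network with bond conductances $J\sqrt{\nu_x\nu_y}$. We need three quantities:

- the effective resistance $\mathcal R_{xy}$ between two sites;
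- the lowest non-zero eigenvalue $\epsilon_1$ of the operator $(Kf)_x=J\sum_{y\sim x}\sqrt{\nu_y/\nu_x}\,(f_x-f_y)$;
- the largest local kinetic energy, $\bar\epsilon_{\max}=\max_xJ\sum_{y\sim x}\sqrt{\nu_y/\nu_x}\,[1-{\rm Re}\,g^{(1)}(x,y)]$.

With $\eta=(1+\sqrt{2\bar\epsilon_{\max}/\epsilon_1})^2$ and $g_2=\langle|\psi_y|^4\rangle/\nu_y^2$, any two sites obey
$$\boxed{\;\frac{1}{|g^{(1)}(x,y)|^{2}}-1\ \ge\ \frac{\rho}{\left(\sqrt{g_2}+\sqrt{\rho\,(g_2-1)}\right)^2},\qquad \rho=\frac{T_*\mathcal R_{xy}}{2\eta}\;}\tag{8}$$

Resistances can only increase when conductances are lowered or bonds are removed [15]. On the infinite square lattice of unit resistors, the resistance at distance $r\gg a$ is $\pi^{-1}[\ln(r/a)+1.617+o(1)]$ [16]. A trap with peak density $n$ therefore has
$$\rho\ \ge\ \frac{2\alpha_*}{\eta}\left[\ln\frac ra+1.617+o(1)\right],\qquad\alpha_*=\frac{mT_*}{2\pi n}.\tag{9}$$
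For $g_2,\eta\to1$ and small $\rho$, this gives $1-|g^{(1)}|\gtrsim\alpha_*\ln(r/a)$, which is the first-order form of a power law with exponent $\alpha_*$. No trap shape removes this logarithmic loss of visibility.

**Beyond the truncated Wigner approximation. –** Consider a Lindblad equation with the same hopping, $\beta=0$, and single-particle loss at rate $\gamma$. We allow any additional Lindblad generator that commutes with each local phase rotation. This covers Kerr interactions of any strength, nonlinear loss, and local incoherent pumping from an arbitrary quantum reservoir. In the periodic box, with normally ordered occupations,
$$\boxed{\;N_k+\frac12\ \ge\ \frac{\gamma\,\phi_k^2}{4\sqrt{\epsilon_k(\epsilon_k+4\bar\epsilon)}}\;}\tag{10}$$
Loss alone therefore enforces a $1/k^2$ tail for $\bar\epsilon\ll\epsilon_k\ll\gamma$, even if the gain adds no noise. This is a spatial analogue of the loss-limited laser linewidth [17].

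Equation (10) holds in any dimension. In one dimension it excludes a zero-momentum condensate in the thermodynamic limit at fixed density, provided $\Delta N/N\to0$.

**Consequences for long-lifetime microcavities. –** In the model of Ref. [2], we take the gain to be $G=G_0/(1+|\psi_x|^2/n_{\rm sat}a^2)$, where $n_{\rm sat}=\gamma_R/R$ is the ratio of the reservoir decay rate to its scattering coefficient. The noise of that model, $D=(G_0+\gamma)/2$, grows with the pump.

In a uniformly pumped box, particle-number balance reads $\langle G|\psi_x|^2\rangle+D=(\gamma+2\beta\bar\epsilon)\nu$. Since $G|\psi_x|^2\le G_0n_{\rm sat}a^2\le2Dn_{\rm sat}a^2$, we obtain
$$\alpha_*\ \ge\ \frac{m\gamma\,(B-\beta)}{2\pi\,(2n_{\rm sat}+a^{-2})}.\tag{11}$$
The right-hand side does not depend on the pump. Within this model, and in the regime of Eq. (4), stronger pumping cannot drive the exponent to zero.

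To indicate the scales, we insert the parameters of Ref. [2] at excitonic fraction 0.37 and $n=10^3\,\mu{\rm m}^{-2}$ into the mean-field relations. This gives $\gamma\approx\Gamma\approx3\,\mu$eV, $\mu\approx0.15$ meV, $D\approx0.30$ meV and $\beta\approx0.29$. Then $T_*\approx0.22$ meV and $\Theta(0)\approx15$ meV. For the lowest mode of a 30 μm periodic box, $\Theta\approx2$ meV.

Pump noise and interactions can thus make the long-wavelength modes far hotter than the sample, which by Eq. (2) is what a large $C$ requires. These estimates are not a derivation of the measured $10^2$. That would require the ring-shaped pump and the fitted temperatures.

## Discussion

The relation between the exponent and the coherent density was observed in Ref. [2] and accounted for by linear theory in Refs. [5,6]. We have shown that it holds as an inequality for the nonlinear steady state. Its prefactor has a floor fixed by noise and energy relaxation, and an interaction-dependent floor that matches the best existing formula when fluctuations are weak. Counterparts hold in inhomogeneous traps and in the quantum theory. Equation (10) contains only the loss rate, the dispersion, the far-field distribution and the intensity noise, so it can be tested without fitting a temperature.

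The results have three limitations. First, they are lower bounds: equality is obtained only within linear theory, and we do not prove that the decay is algebraic. Second, they weaken when the coherent fraction is small. Equation (8) also weakens if the region contains fast flows or an incoherent exterior. Third, for $\epsilon_k\ll\bar\epsilon$ the guaranteed tail softens from $1/k^2$ to $1/k$. This excludes condensation in one dimension but not in two, so a non-equilibrium Mermin–Wagner theorem for the infinite plane remains open.

## Methods

As is customary for sum rules, we assume that the steady state is smooth and decays fast enough for the moments below to exist and for integration by parts. In the quantum case we assume that the required second moments are finite. Averages are over the steady state, and $\|\cdot\|$ is the Euclidean norm over sites.

**Twist inequality.** Let $\mathcal L$ be the generator of the dynamics and $p$ the stationary probability density. Write $\nabla_x=\partial_{{\rm Re}\psi_x}+i\partial_{{\rm Im}\psi_x}$, and let $v\cdot w={\rm Re}(v^*w)$ for complex numbers. Choose a deterministic path $z_x(\tau)=h_x(\tau)+if_x(\tau)$ that vanishes at large $\tau$, and set
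$$X_\tau=\sum_x(z_x\psi_x)\cdot\nabla_x .$$
The part $f$ twists the phase and $h$ rescales the amplitude. We take $h=0$ except in the adiabatic model. We claim that every real observable $A$ satisfies
$$\langle X_0A\rangle^2\le I\,{\rm Var}A,\qquad I=\frac2D\int_0^\infty\langle\|Y\|^2\rangle\,d\tau,\tag{12}$$
where, with a prime denoting $\partial_\tau$,
$$Y_x=-z_x'\psi_x+(\beta+i)([H,z]\psi)_x+h_x\left(\Lambda_x\psi_x-\tfrac D2\nabla_x\ln p\right).\tag{13}$$

To prove this, put $u_\tau=e^{\tau\mathcal L}A$. Stationarity means that $\langle\mathcal L\,\cdot\rangle=0$, so
$$-\partial_\tau\langle u^2\rangle=\langle\mathcal L(u^2)-2u\mathcal Lu\rangle\ge\tfrac D2\langle\|\nabla u\|^2\rangle .$$
Reservoir noise only adds non-negative terms. Integration gives $\frac D2\int\langle\|\nabla u\|^2\rangle d\tau\le{\rm Var}A$.

Stationarity also gives $\partial_\tau\langle Xu\rangle=\langle X'u\rangle+\langle[X,\mathcal L]u\rangle$. The commutator has three contributions:

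- The kinetic drift gives the vector field $-(\beta+i)[H,z]\psi$. The rest of $\mathcal L$ commutes with local phase rotations, so this is the only contribution when $h=0$.
- The local drift gives the vector field $-h_x\Lambda_x\psi_x$.
- The noise term $\frac D4\sum_x\Delta_x$ gives $-\frac D2\sum_xh_x\Delta_xu$. Its average is $\frac D2\sum_xh_x\langle\nabla_x\ln p\cdot\nabla_xu\rangle$.

Hence $\partial_\tau\langle Xu\rangle=-\sum_x\langle Y_x\cdot\nabla_xu\rangle$. Integrating over $\tau$ and applying the Cauchy–Schwarz inequality proves Eq. (12). Exponentially decaying paths are admitted by truncation.

**Bound in the box.** Take $f_x=\sqrt2\cos k\cdot x$ and $z(0)=if$. Define $\tilde\psi_0=V^{-1/2}\sum_x\psi_x$ and $\tilde\psi_f=V^{-1/2}\sum_xf_x\psi_x$, and choose
$$A={\rm Im}(\tilde\psi_0^*\tilde\psi_f)/\|\psi\|.$$
Then $\langle A^2\rangle\le\langle|\tilde\psi_f|^2\rangle=N_k$. Since $f_x^2=1+\cos2k\cdot x$ and the twist preserves $\|\psi\|$,
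$$X_0A=\frac{|\tilde\psi_0|^2-|\tilde\psi_f|^2+\frac12{\rm Re}\,\tilde\psi_0^*(\tilde\psi_{2k}+\tilde\psi_{-2k})}{\|\psi\|}.$$
The last term averages to zero by translation invariance. Replacing $\|\psi\|$ by $\sqrt N$ in the denominator changes the average of the remaining terms by at most
$$\frac{\big\langle\|\psi\|\,\big|\sqrt N-\|\psi\|\big|\big\rangle}{\sqrt N}\le\frac{\big\langle\big|N-\|\psi\|^2\big|\big\rangle}{\sqrt N}\le\frac{\Delta N}{\sqrt N}.$$
Equation (12) therefore gives
$$N_k\ge N\phi_k^2/I.\tag{14}$$

To bound $I$, we use
$$([H,f]\psi)_x=J\sum_{y\sim x}(f_x-f_y)\psi_y=\epsilon_kf_x\psi_x+J\sum_{y\sim x}(f_x-f_y)(\psi_y-\psi_x).$$
The first form gives $\langle(f\psi)^\dagger[H,f]\psi\rangle=N\tilde\epsilon_k$, which is real, with $|\tilde\epsilon_k|\le\epsilon_k$. Also $\langle\|f\psi\|^2\rangle=N$. By the Cauchy–Schwarz inequality, the last sum has mean squared norm at most
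$$\sum_x\Big[J\sum_{y\sim x}(f_x-f_y)^2\Big]\Big\langle J\sum_{y\sim x}|\psi_y-\psi_x|^2\Big\rangle=(2\epsilon_kV)(2\bar\epsilon\nu).$$
Now let $\xi=([H,f]-\tilde\epsilon_kf)\psi$. This is the part of $[H,f]\psi$ orthogonal to $f\psi$ in the averaged inner product, so it has the smallest norm among all such remainders:
$$\langle\|\xi\|^2\rangle\le4N\epsilon_k\bar\epsilon.\tag{15}$$
For the path $z=ife^{-s\tau}$ it follows that
$$I\le\frac{N}{Ds}\left[s^2+2\beta s\epsilon_k+B^2\epsilon_k(\epsilon_k+4\bar\epsilon)\right].$$
Choosing $s=B\sqrt{\epsilon_k(\epsilon_k+4\bar\epsilon)}$ gives $I\le2N(s+\beta\epsilon_k)/D$. Together with Eq. (14), this proves Eq. (3).

**Including the interactions.** Take $z=\zeta(\tau)f$, with $\zeta=\zeta_1+i\zeta_2$ and $\zeta(0)=i$. Abbreviate $\tilde\epsilon_k$ to $\epsilon$. Equation (13) becomes
$$Y=\left[-\zeta'+(\beta+i)\epsilon\zeta+(\Gamma+2i\mu)\zeta_1\right]f\psi+(\beta+i)\zeta\,\xi+\zeta_1f\,\Xi,$$
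where $\Xi_x=(\Lambda_x-\Gamma-2i\mu)\psi_x-\frac D2\nabla_x\ln p$. Integration by parts gives $\langle\psi_x^*\nabla_x\ln p\rangle=-2$. The definition of $\Gamma+2i\mu$ then implies $\langle\psi_x^*\Xi_x\rangle=0$, so both remainders in $Y$ are orthogonal to $f\psi$.

The unknown density $p$ is eliminated by the entropy balance $\langle\mathcal L\ln p\rangle=0$. After integration by parts, this equates $\frac D4\langle\|\nabla\ln p\|^2\rangle$ to minus the mean divergence of the drift. Per site,
$$\tfrac D4\langle|\nabla_x\ln p|^2\rangle=q,\qquad q\equiv8\beta J+\langle{\rm Re}\,\Lambda_x-2\,{\rm Re}\,F_x\rangle .$$
Let $\delta\Lambda$ be the standard deviation of $\Lambda_x$ with weight $|\psi_x|^2/\nu$. By orthogonality, replacing $\Gamma+2i\mu$ in $\Xi_x$ by the weighted mean of $\Lambda_x$ cannot reduce its norm. The triangle inequality then gives
$$\langle|\Xi_x|^2\rangle\le\nu\sigma^2,\qquad\sigma=\delta\Lambda+\sqrt{Dq/\nu}.$$

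Treating $\zeta$ as a real two-vector and using Eq. (15), we find
$$I\le\frac{2N}{D}\int_0^\infty\left(|M\zeta-\zeta'|^2+\zeta^TW\zeta\right)d\tau,$$
with
$$M=\begin{pmatrix}\Gamma+\beta\epsilon&-\epsilon\\2\mu+\epsilon&\beta\epsilon\end{pmatrix},\qquad W=8B^2\epsilon_k\bar\epsilon\,\mathbb 1+\begin{pmatrix}2\sigma^2&0\\0&0\end{pmatrix}.$$
The trace $\Gamma_\epsilon=\Gamma+2\beta\epsilon$ and the determinant $d_\epsilon=\epsilon(2\mu+\beta\Gamma+B^2\epsilon)$ of $M$ are positive. Let $\tilde M=\Gamma_\epsilon\mathbb 1-M$, so that $M\tilde M=d_\epsilon\mathbb 1$, and define
$$\Pi=\frac{d_\epsilon\mathbb 1+\tilde M\tilde M^T}{2\Gamma_\epsilon d_\epsilon},\qquad w_k=\text{largest eigenvalue of }\Pi W\Pi.\tag{16}$$
The matrix $\Pi$ is positive definite and satisfies $M\Pi+\Pi M^T=\mathbb 1$. The factor $\kappa=\kappa_k$ in Eq. (6) solves $\kappa+\kappa^2w_k=1$.

Choose the path $\zeta'=M\zeta-y$, with $y=(\kappa\Pi)^{-1}\zeta$. Along it,
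$$\partial_\tau(\zeta^Ty)=2\kappa\,y^TM\Pi y-2|y|^2=-(2-\kappa)|y|^2,$$
so $\zeta$ decays exponentially. The integrand is at most $(1+\kappa^2w_k)|y|^2=(2-\kappa)|y|^2$. Its integral is therefore at most $\zeta^Ty|_{\tau=0}=(\Pi^{-1})_{22}/\kappa$.

Direct evaluation gives
$$\Pi_{11}=\frac{d_\epsilon+B^2\epsilon^2}{2\Gamma_\epsilon d_\epsilon},\qquad{\rm tr}\,\Pi=2\Gamma_\epsilon\det\Pi=\frac{\Gamma_\epsilon^2+4(\mu+\epsilon)^2}{2\Gamma_\epsilon d_\epsilon}.$$
Hence $(\Pi^{-1})_{22}=\Pi_{11}/\det\Pi=D\epsilon/\Theta(\epsilon)$, and $I\le2N\epsilon/\kappa\Theta(\epsilon)$. Equation (14) and $\epsilon\le\epsilon_k$ now give Eq. (5).

In linear theory, the two quadratures of $\tilde\psi_f$ relax with the matrix $M$ and have covariance $D\Pi/2$. Then $N_k=\frac D2{\rm tr}\,\Pi$, which is Eq. (7).

**Bound in a trap.** The operator $K$ is self-adjoint for the norm $\|f\|_\nu^2=\sum_x\nu_xf_x^2$. Its quadratic form is
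$$\mathcal E(f)=J\sum_{\rm bonds}\sqrt{\nu_x\nu_y}\,(f_x-f_y)^2,$$
and $\mathcal R_{xy}=\max_f(f_x-f_y)^2/\mathcal E(f)$. We may take $f$ orthogonal to the constants.

With $\chi_x=\psi_x/\sqrt{\nu_x}$,
$$([H,f]\psi)_x=(Kf)_x\psi_x+J\sum_{y\sim x}(f_x-f_y)\sqrt{\nu_y}\,(\chi_y-\chi_x).$$
By the Cauchy–Schwarz inequality, the last sum has mean squared norm at most $4\bar\epsilon_{\max}\mathcal E(f)$.

Choose $z=if_\tau$ with $f_\tau=e^{-B\tau K}f$. The leading part of $Y$ is $i(B+\beta+i)(Kf_\tau)\psi$. Since $|B+\beta+i|^2=2B(B+\beta)$, its time-integrated mean squared norm is $(B+\beta)\mathcal E(f)$. The corresponding integral for the remainder is at most
$$4B^2\bar\epsilon_{\max}\int_0^\infty\mathcal E(f_\tau)\,d\tau=2B\bar\epsilon_{\max}\|f\|_\nu^2\le(B+\beta)\,\frac{2\bar\epsilon_{\max}}{\epsilon_1}\,\mathcal E(f).$$
The triangle inequality gives $I\le2\eta\,\mathcal E(f)/T_*$. For the optimal $f$, therefore, $(f_x-f_y)^2/I\ge\rho$.

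Multiply $\chi_y$ by a constant phase so that $\langle\chi_y^*\chi_x\rangle=g_1\equiv|g^{(1)}(x,y)|$. Define
$$U=\chi_y/|\chi_y|,\qquad\delta\chi=\chi_x-g_1\chi_y,\qquad b=\langle|\chi_y|\rangle,$$
and take $A={\rm Im}(U^*\chi_x)={\rm Im}(U^*\delta\chi)$. The singularity of $U$ at $\chi_y=0$ can be smoothed, and the smoothing removed at the end.

We have $\langle A^2\rangle\le\langle|\delta\chi|^2\rangle=1-g_1^2$ and $X_0A=(f_x-f_y)\,{\rm Re}(U^*\chi_x)$. Using $\langle\chi_y^*\delta\chi\rangle=0$ and $\langle|U-b\chi_y|^2\rangle=1-b^2$,
$${\rm Re}\langle U^*\chi_x\rangle=g_1b+{\rm Re}\langle(U-b\chi_y)^*\delta\chi\rangle\ge g_1b-\sqrt{(1-b^2)(1-g_1^2)}.$$
Equation (12) then yields
$$\sqrt{1-g_1^2}\,\left[1+\sqrt{\rho(1-b^2)}\right]\ge\sqrt\rho\,g_1b .$$
Hölder's inequality gives $b^{-2}\le g_2$, and Eq. (8) follows.

**Quantum bound.** Let $\mathcal L$ be the Heisenberg-picture Lindblad generator, and let $u_\tau=e^{\tau\mathcal L}A$ for Hermitian $A$. Each jump operator $L_j$ contributes the positive operator $[L_j,u]^\dagger[L_j,u]$ to $\mathcal L(u^2)-u\mathcal Lu-(\mathcal Lu)u$ [18]. Keeping only the loss terms and integrating gives
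$$\gamma\int_0^\infty\sum_x\langle[\hat\psi_x,u]^\dagger[\hat\psi_x,u]\rangle\,d\tau\le{\rm Var}A .$$

Set $Q_\tau=\sum_xf_x(\tau)\hat\psi_x^\dagger\hat\psi_x$. Only the hopping fails to commute with the rotations that $Q$ generates. By stationarity and the Jacobi identity,
$$\partial_\tau\langle i[Q,u]\rangle=\langle i[\hat\psi^\dagger\mathcal G\hat\psi,u]\rangle=-2\,{\rm Im}\sum_x\langle(\mathcal G\hat\psi)_x^\dagger[\hat\psi_x,u]\rangle,$$
where $\mathcal G=f'-i[H,f]$ is a Hermitian matrix. The Cauchy–Schwarz inequality gives
$$\langle i[Q_0,A]\rangle^2\le{\rm Var}A\cdot\frac4\gamma\int_0^\infty\sum_x\langle(\mathcal G\hat\psi)_x^\dagger(\mathcal G\hat\psi)_x\rangle\,d\tau .$$
This is Eq. (12) with $\beta=0$, $D=\gamma/2$ and normal ordering. The estimate of $I$ in the box used only the one-body density matrix, so it is unchanged.

Let $\hat\psi_0$ and $\hat\psi_f$ now denote the annihilation operators of the two modes, with number operators $\hat n_0$ and $\hat n_f$. Take
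$$A=\frac{\hat\psi_0^\dagger\hat\psi_f-\hat\psi_f^\dagger\hat\psi_0}{2i\sqrt{\hat N}},$$
set to zero on the vacuum. As before, $\langle i[Q_0,A]\rangle^2\ge N\phi_k^2$. Adding the square of the other quadrature shows that
$$A^2\le\frac{\hat n_0\hat n_f+\frac12(\hat n_0+\hat n_f)}{\hat N}\le\hat n_f+\tfrac12 .$$
This proves Eq. (10).

Finally, consider rings of increasing size with $N_0/N\ge c_0>0$ and $\Delta N/N\to0$. At most $2/c_0$ modes have $N_k>N_0/2$, and the others eventually have $\phi_k\ge c_0/4$. Because $\epsilon_k,\bar\epsilon\le4J$ and $\epsilon_k\le Jk^2a^2$, the right-hand side of Eq. (10) is at least a constant times $1/|k|$ for those modes. Summing over $k$ gives $N+V/2\ge{\rm const}\times V\ln V$, which is impossible at fixed density.
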